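# Optimally Biased Expertise with General Costs and Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal chooses the prior belief of an agent who buys information and then decides for her. With Shannon costs and state-matching payoffs, the best agent's prior is known to be proportional to the square root of hers. We determine how far this rule extends. We solve the state-matching problem for every symmetric uniformly posterior-separable cost and any number of states. The rule always holds among the actions the agent considers, but can fail outside them. For arbitrary finite payoffs, at least three states and analytic costs, it holds for all principals and cost levels exactly when the cost is Shannon's and the undominated actions form a matroid problem with equal stakes. The general problem is NP-hard. The rule also holds in the normal-quadratic model.

**JEL-codes:** D82, D83, D91.

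## 1 Introduction

How should a principal choose among experts who share her objective but hold different views? Ilinov, Matveenko, Senkov and Starkov (2022), henceforth IMSS, give a sharp answer for experts who acquire information flexibly at a cost the principal does not bear. If her prior is $p$, she should hire the agent whose prior satisfies

$$\mu_i\propto\sqrt{p_i}. \tag{1}$$

Their main theorem proves this *square-root rule* when the task is to guess the state and the cost is based on Shannon entropy. They cover other symmetric uniformly posterior-separable (UPS) costs only when there are two states. The natural conjecture is that (1) holds for every cost in their model, and perhaps for general payoffs. We disprove this conjecture and identify what is true instead.

We first solve the guessing problem for all symmetric UPS costs and any number of states (Theorem 1). The cost matters only through $N-1$ numbers, and an optimal agent obeys (1) on the set of actions he considers. His beliefs about the remaining states give the principal a second instrument, because they affect how much evidence he demands. This instrument is worthless under Shannon cost, but it can reverse the conclusions of IMSS: an unbiased principal may strictly prefer a biased agent who ignores all but two actions.

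We then allow arbitrary finite payoffs. Under Shannon cost, a rule of the form $\mu_i\propto\kappa_ip_i^\alpha$ can be optimal for all principals if and only if the relevant actions are the bases of a matroid. The exponent must then be $1/2$ (Theorem 2). Letting costs and payoffs vary together gives a full classification for analytic costs (Theorem 3). The general problem is NP-hard, although some misalignment is generically valuable (Propositions 1 and 2). Finally, we prove (1) in the normal-quadratic model, which IMSS leave open (Proposition 3).

Our paper belongs to the literature on delegated expertise that began with Demski and Sappington (1987). Dur and Swank (2005) and Che and Kartik (2009) show that disagreement can encourage effort. The closest work is IMSS, whose model we use. We know of no earlier extension of their many-state theorem to other costs or payoffs.

Several of our tools are borrowed. The majorization argument behind Lemma 1 is that of the generalized Fano inequalities of Sakai (2020), which extend Erokhin (1958) and Ho and Verdú (2010). The polyhedral view of Shannon costs follows Armenter, Müller-Itten and Stangebye (2024). Sufficiency in Theorem 2 rests on the idea, due to Fujishige (1980), that different separable objectives share an optimizer on a base polytope. Schoot Uiterkamp (2025) proves converses for whole classes of such objectives. Our converse needs a different argument, since it involves only two objectives and the principal's is not separable a priori. Proposition 3 uses Stein's (1981) identity, and its second part is a form of the Donsker–Varadhan (1975) variational formula.

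Section 2 sets up the model. Sections 3, 4 and 5 treat general costs, general payoffs and quadratic loss. Section 6 discusses the assumptions and Section 7 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 The Setup

The states are $1,\dots,N$. Each action $a$ in a finite set has its own payoff vector $u_a\in\mathbb R^N$, shared by the principal (she) and the agent (he). Her prior $p$ and his prior $\mu$ lie in the set $\mathcal M$ of full-support beliefs. She may hire any $\mu\in\mathcal M$.

A strategy of the agent is a joint distribution of a posterior $\eta$ and an action $a$, with $\mathbb E\eta=\mu$. He maximizes

$$\mathbb E[\eta\cdot u_a]-\lambda\big(\mathbb E\,\hat c(\eta)-\hat c(\mu)\big),\qquad\lambda>0.$$

The function $\hat c$ maps beliefs to $\mathbb R\cup\{\infty\}$. It is lower semicontinuous, convex, symmetric in the states, finite on $\mathcal M$, and strictly convex where finite. This includes every cost in IMSS. *Shannon cost* is $\hat c(\eta)=\sum_i\eta_i\ln\eta_i$. Smoothness assumptions, when made, refer to $\mathcal M$, and we then write $D=\partial_1\hat c-\partial_2\hat c$.

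A strategy induces the decision rule $\pi(a|i)=\mathbb E[\eta_i\mathbb I\{a\text{ is taken}\}]/\mu_i$, which gives the principal $\sum_{i,a}p_i\pi(a|i)u_{ai}$. Let $W(\mu)$ be her payoff from agent $\mu$ when he breaks ties in her favor, and let $W^*=\sup_\mu W(\mu)$. An agent is *optimal* if $W(\mu)=W^*$.

### 2.2 Preliminary Analysis

We use two known facts about the agent.

**Fact 1** (Kamenica and Gentzkow, 2011; Caplin, Dean and Leahy, 2022). *Every agent has an optimal strategy. There is a linear function $\ell$ with $\eta\cdot u_a\le\ell(\eta)+\lambda\hat c(\eta)$ for all $(a,\eta)$, such that a strategy is optimal if and only if it uses only "touching" pairs, at which equality holds. The same $\ell$ serves every prior in $\mathcal M$ that is a mixture of touching posteriors.*

By strict convexity, each action $a$ has at most one touching posterior $\eta^a$. The last sentence of Fact 1 lets the principal *reweight* an agent's posteriors: any mixture of them in $\mathcal M$ is the prior of an agent who is willing to use those same posteriors.

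**Fact 2** (Matějka and McKay, 2015; Caplin, Dean and Leahy, 2019). *Under Shannon cost, put $E_{ai}=e^{u_{ai}/\lambda}$. The optimal rules are $\pi(a|i)=\beta_aE_{ai}/z_i$, where $z=\sum_a\beta_aE_a$ and the distribution $\beta$ maximizes $\sum_i\mu_i\ln z_i$. The maximizing $z$ is unique. It is characterized by $w\cdot E_a\le w\cdot z$ for all $a$, where $w_i=\mu_i/z_i$.*

## 3 General Costs

In this section the actions are $1,\dots,N$, payoffs are $u_{ai}=\mathbb I\{a=i\}$, and $p_1\ge\dots\ge p_N$. We set aside the trivial case in which some agent learns the state perfectly, since the principal then hires him.

### 3.1 The Agent's Problem

**Lemma 1.** *Each agent either acquires no information and picks a state he deems most likely, or is a "learner" with the following unique optimal strategy. There are numbers $q>r>0$ such that he takes action $i$ with probability $\beta_i=(\mu_i-r)_+/(q-r)$. His consideration set $C=\{i:\mu_i>r\}$ has at least two elements. His posterior at action $i$ puts $q$ on state $i$, $r$ on each other state in $C$, and $\mu_j$ on each $j\notin C$.*

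*Suppose $\hat c$ is differentiable. A decreasing $\eta\in\mathcal M$ with $\eta_2=\dots=\eta_K$ is the sorted posterior of a learner with $|C|=K$ if and only if $\lambda D(\eta)=1$. A non-learner with decreasing prior $\mu$ has $\lambda D(\mu)\ge1$.*

Call $\epsilon(\mu)=r/q$ the learner's *error ratio*. Since $\pi(i|i)=q\beta_i/\mu_i$, the principal's payoff from him is

$$\Phi(\epsilon,\beta)=\sum_i\frac{p_i\beta_i}{\epsilon+(1-\epsilon)\beta_i}. \tag{2}$$

### 3.2 The Principal's Problem

For $2\le K\le N$, let $\epsilon_K$ be the infimum of $\epsilon(\mu)$ over learners with $|C|=K$, or $1$ if there are none. These numbers do not depend on $p$. For differentiable costs, Lemma 1 gives

$$\epsilon_K=\inf\{\eta_2/\eta_1:\ \eta\in\mathcal M\text{ decreasing},\ \eta_2=\dots=\eta_K,\ \lambda D(\eta)=1\}.$$

Let $P_K=\sum_{i\le K}p_i$ and $S_K=\sum_{i\le K}\sqrt{p_i}$. Call $K\ge2$ *admissible* if $\epsilon_K<1$ and $(1+(K-1)\epsilon_K)\sqrt{p_K}>\epsilon_KS_K$. For such $K$, put

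$$V_K=\frac1{1-\epsilon_K}\left(P_K-\frac{\epsilon_KS_K^2}{1+(K-1)\epsilon_K}\right).$$

We also call $K=1$ admissible, with $V_1=p_1$.

**Theorem 1.** *For every cost and every $N$, the value $W^*$ is the largest $V_K$ over admissible $K$. A learner $\mu$ with $|C|=K$ is optimal if and only if:*

1. *$K$ is admissible, $V_K=W^*$, and $C$ consists of $K$ states that are most likely under $p$;*
2. *$\epsilon(\mu)=\epsilon_K$;*
3. *$\mu_i/\mu_j=\sqrt{p_i/p_j}$ for all $i,j\in C$.*

*An optimal agent exists if and only if the maximum is reached at $K=1$ or at some $K$ for which the infimum $\epsilon_K$ is attained.*

The principal's problem thus splits in two. She uses the agent's beliefs outside $C$ to minimize his error ratio, and she divides the remaining probability by the square-root rule.

### 3.3 Properties of the Optimal Delegation Strategy

**Corollary 1.**

1. *The principal is willing to follow every recommendation of an optimal agent.*
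2. *For differentiable $\hat c$, rule (1) is optimal for every $p$ if and only if all learners have the same error ratio.*
3. *Suppose $\epsilon_2=\epsilon_N<1$, and let $\theta$ solve $\sum_i(\sqrt{p_i}/\theta-1)_+=1/\epsilon_N-1$. Then $\mu_i\propto\max\{\sqrt{p_i},\theta\}$ is optimal. This prior is majorized by $p$, and this agent considers every action that the aligned agent $\mu=p$ does.*
4. *The hypothesis of part 3 holds if $\hat c(\eta)=\sum_if(\eta_i)$, where $f$ is $C^2$ and $tf''(t)$ is positive and nondecreasing.*

Under Shannon cost every learner has $\epsilon=e^{-1/\lambda}$, so part 2 recovers Theorem 1 of IMSS. Part 4 also covers the quadratic cost, for which the square-root rule acquires a floor. Other costs behave quite differently.

**Example.** Let $\hat c(\eta)=-\sum_i\ln\eta_i$, which meets all the assumptions of IMSS. Let $\lambda=2$, $N\ge3$, and let $p$ be uniform. The condition $\lambda D=1$ reads $\epsilon=2/(2+q)$. Given $K$, the supremum of $q$ is approached as the mass outside $C$ vanishes, and it solves $q_K^2+(2K-1)q_K=2$. Every $K$ is admissible, and

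$$NV_K=Kq_K=1+\tfrac12q_K(1-q_K).$$

Here $q_2\approx0.562$ and $q_K\le q_3\approx0.372$ for $K\ge3$. So $K=2$ is the unique maximizer, and $W^*=(\sqrt{17}-3)/N$. Rule (1) selects the aligned agent, who considers all $N$ actions and is strictly suboptimal. The supremum is not attained. Every nearly optimal agent considers exactly two actions and is more biased than the principal.

## 4 General Payoffs

### 4.1 Shannon Cost

A nonempty family $\mathcal B$ of sets of states is the family of *bases of a matroid* if it has the exchange property: for $B,B'\in\mathcal B$ and $j\in B\setminus B'$, some $i\in B'\setminus B$ has $(B\setminus\{j\})\cup\{i\}\in\mathcal B$. Two states are *interchangeable* if some two bases differ in exactly those states.

**Definition.** A set of actions is a *matroid problem* if it can be indexed by the bases of a matroid so that $u_{Bi}=u_i^0+v_i\mathbb I\{i\in B\}$, with *stakes* $v_i>0$.

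Guessing the state is the case in which the bases are the singletons. Other examples are drawing up a shortlist of $m$ candidates, with or without group quotas, and choosing a spanning tree of a network in the hope that it contains the link that turns out to matter.

Call an action *essential* if taking it for sure is some agent's unique optimal strategy.

**Theorem 2.** *Fix Shannon cost, $\lambda>0$, and payoffs with at least two essential actions. Let $\alpha>0$ and $\kappa_1,\dots,\kappa_N>0$. The rule $\mu_i\propto\kappa_ip_i^\alpha$ is optimal for every $p$ if and only if:*

1. *the essential actions form a matroid problem;*
2. *$\alpha=1/2$;*
3. *$\kappa_i\sinh(v_i/2\lambda)/\sqrt{v_i}$ takes the same value at any two interchangeable states.*

In particular, in every matroid problem an optimal agent is

$$\mu_i\propto\frac{\sqrt{p_iv_i}}{\sinh(v_i/2\lambda)}.$$

For this agent, the principal's marginal value of covering a state is proportional to the square of his own. The two therefore rank the states identically, and on a matroid only the ranking matters.

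### 4.2 General Costs and Payoffs

Call an action *undominated* if no mixture of the other actions pays weakly more in every state.

**Theorem 3.** *Let $N\ge3$, let $\hat c$ be real-analytic, and suppose at least two actions are undominated. Rule (1) is optimal for every $p$ and every $\lambda$ if and only if:*

1. *$\hat c$ is Shannon cost, up to a positive factor and an additive constant;*
2. *the undominated actions form a matroid problem in which interchangeable states have equal stakes.*

One might hope for a more elaborate formula that covers all payoffs. Unless P = NP, no efficiently computable formula gives even the principal's value.

**Proposition 1.** *Given rational payoffs and an integer $k$ written in unary, it is NP-hard to compute $W^*$ to within $1/k$. This holds even with Shannon cost, $\lambda=1$ and uniform $p$.*

The qualitative message of IMSS does survive.

**Proposition 2.** *Fix any payoffs and any cost under which no agent ever uses a posterior outside $\mathcal M$. Among principals whose aligned agent strictly prefers to acquire information, those with $W(p)<W^*$ form an open and dense set.*

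## 5 Quadratic Loss

Now let states $\omega$ and actions $a$ lie in $\mathbb R^n$, with payoff $-|a-\omega|^2$. The cost is $\lambda$ times mutual information. The principal may hire any prior with a positive density and finite second moments.

**Proposition 3.**

1. *If $p=\mathcal N(m,\Sigma)$, then $\mathcal N(m,2\Sigma)$, whose density is proportional to $\sqrt p$, is optimal for every $\lambda$.*
2. *Suppose $p$ has finite Fisher information $J=\mathbb E_p|\nabla\ln p|^2$, and $\sqrt p$ is proportional to a prior of the form $\beta*\mathcal N(0,\frac\lambda2I)$. Then that prior is optimal, and the principal's loss is $n\lambda/2-\lambda^2J/16$.*

In both parts, the comparison is with all priors, normal or not.

## 6 Discussion

Analyticity in Theorem 3 cannot be weakened to twice continuous differentiability. Appendix A.9 constructs a non-Shannon $C^2$ cost for which (1) always solves the three-state guessing problem. Part 2 of Corollary 1 gives the exact condition in the guessing problem without analyticity. Finiteness of the problem also matters, as Proposition 3 shows.

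We restrict attention to full-support priors because an agent's conduct in a state he deems impossible is undetermined, and his cost may be undefined. Tie-breaking plays no role for the learners of Section 3. In Theorem 2 it lets us discard inessential actions.

We do not treat asymmetric costs or the uniform-quadratic model. When the cost is not Shannon's and the task is not to guess the state, we do not identify the optimal agent.

## 7 Conclusion

In the guessing problem, the square-root rule governs the optimal agent's beliefs about the actions he considers, whatever the symmetric UPS cost. As a rule for his entire prior, it depends on Shannon entropy and on matroid structure in the sense of Theorem 3. Misalignment is generically useful beyond these cases, but the best agent need not be more moderate than the principal.

## A Appendix: Proofs

### A.1 Proof of Lemma 1

Sort $\mu$ in decreasing order. For $r\in[0,\mu_2]$, define

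$$q(r)=r+\sum_i(\mu_i-r)_+,\qquad\eta(r)=\big(q(r),\min\{\mu_2,r\},\dots,\min\{\mu_N,r\}\big).$$

As $r$ rises, $q(r)$ falls continuously and strictly from $1$ to $\mu_1$. Let $K=\max\{1,|\{i:\mu_i>r\}|\}$.

Let $x$ be a decreasing belief that majorizes $\mu$ and has $x_1=q(r)$. The $k$-th partial sum of $\eta(r)$ is affine in $k$ for $1\le k\le K$, and it equals that of $\mu$ for $k\ge K$. The partial sums of $x$ are concave in $k$, so $x$ majorizes $\eta(r)$. Hence $\eta(r)$ is an average of permutations of $x$ (Marshall and Olkin, 1979, Ch. 2). By symmetry and strict convexity, $\hat c(\eta(r))\le\hat c(x)$, strictly if $x\ne\eta(r)$ and $\hat c(x)<\infty$.

Take any strategy with finite cost, and let $x$ be the mean of its sorted posterior. Then $x$ majorizes $\mu$, so $x_1=q(r)$ for some $r$. By Jensen's inequality, the strategy earns at most $q(r)-\lambda\hat c(\eta(r))$, up to a constant. Equality requires that the sorted posterior be $\eta(r)$ almost surely and that the action be its mode. The bound is attained by the strategy in the lemma if $r<\mu_2$, and by acquiring no information if $r=\mu_2$.

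A mixture of optimal strategies is optimal, so all optimal strategies share one $r$. It is positive because we excluded perfect learning. There are two cases.

- If $r=\mu_2$, the posteriors are permutations of $\mu$ that average to $\mu$, so they all equal $\mu$.
- If $r<\mu_2$, the $K$ largest entries of each posterior sum to $\mu_1+\dots+\mu_K$, which is the mean of its first $K$ entries. So the largest entries occupy the first $K$ places almost surely. The other entries are permutations of $(\mu_j)_{j>K}$ that average to it, and hence equal it. Finally, $\mu_i=r+(q-r)\beta_i$ for $i\le K$ determines $\beta$.

Now view $\hat c(\eta(r))$ as a function of $q$. It is the minimum of $\hat c$ over decreasing $x$ that majorize $\mu$ and have $x_1=q$, so it is convex. If $\hat c$ is differentiable, its one-sided derivatives equal $D(\eta(r))$, because the entries that fall as $q$ rises are all equal to the second entry. Thus $r\in(0,\mu_2)$ is optimal exactly when $\lambda D(\eta(r))=1$, and $r=\mu_2$ requires $\lambda D(\mu)\ge1$.

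Given $\eta$ as in the lemma with $\lambda D(\eta)=1$, symmetry forces $\eta_1>\eta_2$. Averaging its first $K$ entries gives the required learner. ∎

### A.2 Proof of Theorem 1

By reweighting and symmetry, the error ratio of a learner with $|C|=K$ can be combined with any $\beta$ supported on at most $K$ states. In particular, $\epsilon_2\le\dots\le\epsilon_N$.

The function $\Phi$ in (2) is concave in $\beta$. It is decreasing in $\epsilon$, strictly so if $\beta$ is nondegenerate. Put $z_i=\epsilon+(1-\epsilon)\beta_i$, which equals $\mu_i/q$ on $C$. For $\beta$ supported on $\{1,\dots,K\}$,

$$\frac{\partial\Phi}{\partial\beta_i}=\frac{\epsilon p_i}{z_i^2},\qquad\Phi=\frac{P_K-\epsilon\sum_{i\le K}p_i/z_i}{1-\epsilon},\qquad\sum_{i\le K}z_i=1+(K-1)\epsilon.$$

The first-order conditions for an interior maximum are therefore

$$z_i=\big(1+(K-1)\epsilon\big)\sqrt{p_i}/S_K,\qquad i\le K. \tag{3}$$

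At $\epsilon=\epsilon_K\in(0,1)$, these weights $\beta_i$ are all positive exactly when $K$ is admissible, and they then give $\Phi=V_K$.

*Upper bound.* Let $V^*$ be the largest admissible $V_K$. Degenerate $\beta$, and hence non-learners, yield at most $p_1$. We show by induction on $K$ that $\Phi(\epsilon,\beta)\le V^*$ whenever $\epsilon\in(0,1)$, $\epsilon\ge\epsilon_K$, and $\beta$ has at most $K$ positive entries.

If $\epsilon_K=0$, then $K$ is admissible and $\Phi\le P_K=V_K$. Otherwise, rearrangement gives $\Phi(\epsilon,\beta)\le\Phi(\epsilon_K,\beta^*)$, where $\beta^*$ is the best distribution on $\{1,\dots,K\}$. If $\beta^*$ is interior, this equals the admissible value $V_K$. If not, $\beta^*$ is degenerate or the induction hypothesis applies, since $\epsilon_K\ge\epsilon_{K-1}$.

*Lower bound.* For admissible $K\ge2$, take learners with $|C|=K$ and $\epsilon\to\epsilon_K$. Relabel so that $C=\{1,\dots,K\}$ and reweight according to (3). The payoff tends to $V_K$, and it equals $V_K$ if $\epsilon=\epsilon_K$.

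The value $V_1$ is attained by an agent whose prior is a learner's sorted posterior. If there are no learners, any agent with mode $1$ attains it.

*Optimal learners.* Conditions 1–3 give (3) and the payoff $V_K=W^*$. Conversely, consider an optimal learner. He has $\epsilon=\epsilon_K$, or a smaller error ratio with the same $\beta$ would do better. His set $C$ consists of most likely states, or swapping two labels would do better. His $\beta$ satisfies (3), or reweighting would do better. This gives conditions 1–3, and the existence claim follows. ∎

### A.3 Proof of Corollary 1

*Part 1.* An optimal non-learner picks a mode of $p$. After a learner recommends $a$, the principal's posterior is proportional to $(p_j\eta^a_j/\mu_j)_j$. On $C$ we have $p_j\propto\mu_j^2$, and $\mu_aq>\mu_jr$ because $\mu_a>r$ and $q>\mu_j$. For $j\notin C$, the weight is $p_j\le p_a\le p_aq/\mu_a$. So $a$ is her mode.

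*Part 2.* If (1) is always optimal, every agent is optimal for some principal. Every learner then has $\epsilon(\mu)=\epsilon_{|C|}$. Reweighting to two actions shows that this equals $\epsilon_2$.

Conversely, let $\epsilon$ be the common ratio. Then $W^*\le\max_\beta\Phi(\epsilon,\beta)$. Every learner has $z_i=\max\{\mu_i/q,\epsilon\}$.

The same formula holds for a sorted non-learner, with $q=\mu_1$. To see this, shift mass from state 1 to state 2 until the two are equal. Along the way $\lambda D$ moves from at least $1$ to $0$, so it equals $1$ at some decreasing $\eta$. Hence $\mu_2/\mu_1\le\eta_2/\eta_1=\epsilon$.

For $\mu\propto\sqrt p$, the ratio $p_i/z_i^2$ is thus constant where $\beta_i>0$ and no larger elsewhere. So $\beta$ maximizes $\Phi(\epsilon,\cdot)$.

*Part 3.* By reweighting, every learner with $|C|=N$ has the same pair $(q_N,r_N)$ as the uniform agent. Reweight the uniform agent's posteriors with $\beta_i=\frac{\epsilon_N}{1-\epsilon_N}(\sqrt{p_i}/\theta-1)_+$. The resulting prior is proportional to $z_i=\epsilon_N\max\{\sqrt{p_i}/\theta,1\}$. As in part 2, $\beta$ maximizes $\Phi(\epsilon_N,\cdot)$, whose maximum bounds $W^*$.

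This prior is decreasing and $\mu_i/p_i$ is nondecreasing in $i$, so $p$ majorizes it. If the aligned agent learns, his threshold $r$ satisfies

$$\sum_i(p_i/r-1)_+=\frac1{\epsilon(p)}-1\le\sum_i(\sqrt{p_i}/\theta-1)_+\le\sum_i(p_i/\theta^2-1)_+.$$

Hence $r\ge\theta^2$, and $p_i>r$ implies $\beta_i>0$. If he does not learn, he picks a mode of $p$, which has $\beta_i>0$.

*Part 4.* The uniform agent learns, since $D=0$ at his prior. Every learner has $f'(q)-f'(r)=1/\lambda$ and $q+(N-1)r\ge1$, with equality for the uniform agent. Hence $r\ge r_N$. With $\gamma(t)=tf''(t)$, we have $1/\lambda=\int_1^{q/r}\gamma(rs)\,ds/s$. Since $\gamma$ is positive and nondecreasing, $q/r\le q_N/r_N$. ∎

### A.4 Proof of Theorem 2

Rescale payoffs so that $\lambda=1$, and let $Q=\operatorname{conv}\{E_a\}-\mathbb R^N_+$. The bounded faces of $Q$ are those exposed by strictly positive vectors. By Fact 2, if $w\gg0$ is maximized on $Q$ at $z$, then the agent $\mu_i\propto w_iz_i$ chooses $z$. So the principal can induce exactly those $\beta$ that are supported on a bounded face, and the essential actions are the vertices of $Q$.

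Her payoff is $\sum_i(p_i/z_i)\sum_a\beta_aE_{ai}\ln E_{ai}$. Replacing an inessential action by a mixture of vertices of its face keeps $z$ fixed. It weakly raises her payoff, because $t\ln t$ is convex. We therefore use only essential actions.

Define the strictly decreasing function

$$g(v)=\frac v{4\sinh^2(v/2)}=\frac v{(e^v-1)(1-e^{-v})}.$$

Condition 3 says that $g(v_i)/\kappa_i^2$ agrees across interchangeable states.

We use two classical facts. A base has maximum weight if and only if no single exchange raises its weight (Edmonds, 1971). A nonempty family of sets is the family of bases of a matroid if and only if every edge of the convex hull of its indicator vectors is a translate of some $e_i-e_j$ (Gelfand, Goresky, MacPherson and Serganova, 1987).

**Sufficiency.** Put $x_i=\sum_{B\ni i}\beta_B$ and $\delta_i=e^{v_i}-1$. Up to constants, the agent's and the principal's objectives are

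$$\sum_i\mu_i\ln(1+\delta_ix_i)\qquad\text{and}\qquad\sum_i\frac{p_iv_i(1+\delta_i)x_i}{1+\delta_ix_i}.$$

Both are concave on the convex hull of the bases. Their gradients are

$$\xi_i=\frac{\mu_i\delta_i}{1+\delta_ix_i},\qquad\zeta_i=\frac{p_iv_i(1+\delta_i)}{(1+\delta_ix_i)^2}.$$

If $\mu_i\propto\kappa_i\sqrt{p_i}$, then $\zeta_i\propto\xi_i^2g(v_i)/\kappa_i^2$. So $\xi$ and $\zeta$ rank any two interchangeable states alike, and they have the same maximum-weight bases. The agent's optimal $x$ is a mixture of such bases. It therefore also maximizes the principal's objective over the whole convex hull.

**Necessity.** Put $s=1/\alpha$. By hypothesis, each agent $\mu$ is optimal for the principal $p_i\propto(\mu_i/\kappa_i)^s$. Suppose vertices $a$ and $b$ share a bounded face, and give them weights $1-t$ and $t$. The derivative of her payoff in $t$ is

$$\sum_i\frac{p_i\gamma_i(a,b)}{z_i(t)^2},\qquad\gamma_i(a,b)=E_{ai}E_{bi}(u_{bi}-u_{ai}). \tag{4}$$

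Below, "edge" means bounded edge. The vertices of $Q$ are connected by edges, so at least one edge exists.

*Step 1: $\alpha=1/2$.* Let $w$ expose the edge $ab$. Optimality of the agent $\mu_i\propto w_iz_i(t)$ gives

$$\sum_i(w_i/\kappa_i)^s\,\gamma_i(a,b)\,z_i(t)^{s-2}=0\qquad\text{for all }t\in(0,1).$$

The derivative of the left side is $s-2$ times a positive number, since $\gamma_i(a,b)$ and $E_{bi}-E_{ai}$ have the same sign. Hence $s=2$.

*Step 2: if $w\gg0$ is maximized at both vertices $a$ and $b$, then*

$$\sum_i(w_i/\kappa_i)^2\gamma_i(a,b)=0. \tag{5}$$

The agent $\mu_i\propto w_iE_{ai}$ takes $a$ for sure. His optimality makes (4) nonpositive at $t=0$, which gives "$\le$". Exchanging $a$ and $b$ gives "$\ge$".

*Step 3: each edge changes exactly two states.* The vectors that expose the edge $ab$ form a relatively open subset of the hyperplane orthogonal to $E_b-E_a$. The quadratic form (5) therefore vanishes on that hyperplane. So it factors into two linear forms and has rank at most two. Its rank is the number of states in which $a$ and $b$ differ.

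Since $w\gg0$ is orthogonal to $E_b-E_a$, moving from $a$ to $b$ raises the payoff in one state $i$ by some $\Delta_i>0$ and lowers it in one state $j$ by some $\Delta_j>0$. Substituting $w_i|E_{bi}-E_{ai}|=w_j|E_{bj}-E_{aj}|$ into (5) gives

$$g(\Delta_i)/\kappa_i^2=g(\Delta_j)/\kappa_j^2. \tag{6}$$

Call this number the *index* of the edge.

*Step 4: if $w\gg0$ is maximized on two edges $ab$ and $ab'$ that both change state $i$, then $u_{bi}=u_{b'i}$.* The other states changed by the two edges differ. Otherwise the edges would be parallel, both being orthogonal to $w$.

Add (5) over the pairs $(a,b)$, $(b,b')$ and $(b',a)$. In every state other than $i$, two of the three actions agree, so the terms cancel. With $(x,y,z)=(E_{ai},E_{bi},E_{b'i})$, what remains is

$$xy\ln\frac yx+yz\ln\frac zy+zx\ln\frac xz=0.$$

After division by $xyz$, this says that the points $(1/x,\ln x)$, $(1/y,\ln y)$ and $(1/z,\ln z)$ are collinear. They lie on a strictly convex curve, so two of them coincide. Since $y\ne x\ne z$, we get $y=z$.

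*Step 5: all edges at a vertex $a$ lie in one bounded face.* Write $\eta_i=w_iE_{ai}$. A vector $w\gg0$ is maximized at $a$ if and only if every edge at $a$, raising $i$ and lowering $j$, satisfies

$$\eta_i(e^{\Delta_i}-1)\le\eta_j(1-e^{-\Delta_j}). \tag{7}$$

We need a positive $\eta$ that makes all these inequalities tight. Regard each edge as a link between its two states. Different connected components of the resulting graph involve different coordinates, so we may treat one component $G$ at a time.

Choose a link in $G$ with the largest index $\tau$, and a positive solution of (7) at which it is tight. Let $T$ be the set of states joined to it by tight links. If $T\ne G$, multiply the coordinates in $T$ by a common factor until a first link leaving $T$ becomes tight. This preserves (7) and all tight links, and it enlarges $T$. Repeating, we reach a solution whose tight links connect $G$.

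By Step 4, the tight links at a state $i$ all change its payoff in the same direction and by the same amount $v_i$. Tight links that meet thus have the same index and the same value of the two sides of (7). By connectedness, all of them have index $\tau$ and one common value $\rho$. So for every $i\in G$,

$$g(v_i)=\tau\kappa_i^2,\qquad\frac\rho{e^{v_i}-1}\le\eta_i\le\frac\rho{1-e^{-v_i}}.$$

Now take any link in $G$, with index $\tau'\le\tau$. By (6), $\Delta_i\ge v_i$ and $\Delta_j\ge v_j$. The function $g(v)(e^v-1)=v/(1-e^{-v})$ is increasing, and $g(v)(1-e^{-v})=v/(e^v-1)$ is decreasing. Therefore

$$\frac{\tau'}\tau\eta_i(e^{\Delta_i}-1)\ge\rho\,\frac{g(\Delta_i)(e^{\Delta_i}-1)}{g(v_i)(e^{v_i}-1)}\ge\rho\ge\rho\,\frac{g(\Delta_j)(1-e^{-\Delta_j})}{g(v_j)(1-e^{-v_j})}\ge\frac{\tau'}\tau\eta_j(1-e^{-\Delta_j}).$$

This reverses (7), so the link is tight.

*Step 6: conclusion.* The face $F_a$ found in Step 5 contains all edges at $a$, and hence every bounded face through $a$. So $F_a=F_b$ for adjacent vertices, and one bounded face $F$ contains all the vertices.

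Apply Step 4 to a vector exposing $F$. At each vertex, the edges that change state $i$ all move it in the same direction. Each vertex therefore minimizes or maximizes coordinate $i$ on $F$, so $u_{ai}$ takes at most two values.

Write $u_{ai}=u_i^0+v_i\mathbb I\{i\in B_a\}$. A coordinatewise increasing affine map sends $F$ to the convex hull of the indicators of the sets $B_a$. By Step 3, its edges are translates of vectors $e_i-e_j$, so the $B_a$ are the bases of a matroid. Two bases that differ in exactly two states span an edge, so (6) gives condition 3. ∎

### A.5 Proof of Theorem 3

The undominated actions are the vertices of $U=\operatorname{conv}\{u_a\}-\mathbb R^N_+$.

Suppose first that the cost is Shannon's. By Jensen's inequality, a dominated action is never essential. An undominated action is essential for large $\lambda$, since a vector $w\gg0$ that exposes $u_a$ then also exposes $E_a$. If the undominated actions form a matroid problem, all of them are essential for every $\lambda$. Indeed, $E_B$ is a coordinatewise increasing affine image of the indicator of $B$, and the weights $1+\mathbb I\{i\in B\}$ single out $B$. Theorem 2 with equal $\kappa_i$, and the strict monotonicity of $g$, now give both directions.

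It remains to show that if (1) is always optimal, the cost is Shannon's. Take a bounded edge $[u_a,u_b]$ of $U$ and put $d=u_b-u_a$. The priors that expose exactly this edge form a relatively open subset of $\{\mu\in\mathcal M:d\cdot\mu=0\}$. Let $O$ be a nonempty relatively open set whose closure lies in that subset.

*Step 1: as $\lambda\to\infty$, the posteriors of agent $\mu$ converge to $\mu$, uniformly on $O$.* Let $M=\max|u_{ai}|$ and $\phi=\ell+\lambda\hat c$. By Fact 1, $\phi\ge-M$ everywhere and $\phi\le M$ at the agent's posteriors. By convexity, $|\phi|\le M$ on their convex hull.

If a posterior is at distance at least $\delta$ from $\mu$, this hull contains a segment of length $\delta$ starting at $\mu$. On that segment, the midpoint Jensen gap of $\hat c$ is at most $2M/\lambda$. For small fixed $\delta$, compactness and strict convexity bound such gaps away from zero. This proves the claim.

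So for all $\lambda$ above some $\lambda_0$, agents in $O$ have full-support posteriors at which only actions on the edge can be best. None of these posteriors has $d\cdot\eta=0$, because the differentiable function $\phi$ cannot touch $\max\{\eta\cdot u_a,\eta\cdot u_b\}$ from above at its kink. Each such agent therefore has a unique optimal strategy. It uses exactly $a$ and $b$, with posteriors $\eta^a$ and $\eta^b$.

*Step 2: the direction of the edge.* Reweighting toward $\eta^b$ changes the principal's payoff at rate $\sum_ip_id_i\eta_i^a\eta_i^b/\mu_i^2$. This must vanish when $p_i\propto\mu_i^2$. Letting $\lambda\to\infty$ gives $\sum_id_i\mu_i^2=0$ on $O$.

As in Step 3 of Appendix A.4, $d$ has exactly two nonzero entries, say $d_1>0>d_2$. Together with $d\cdot\mu=0$, this forces $\mu_1=\mu_2$ and $d_1=-d_2=:v$.

*Step 3: the cost.* A prior in $O$ is determined by $\nu=(\mu_3,\dots,\mu_N)$, which ranges over an open set. Swapping states $1,2$ together with actions $a,b$ preserves the agent's payoff. By uniqueness, $\eta^b=(q,r,\nu)$ and $\eta^a=(r,q,\nu)$, with equal weights. His first-order condition is $\lambda D(q,r,\nu)=v$.

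The principal obtains $v(p_1+p_2)q/(q+r)$, plus a term that does not depend on the agent. Each agent in $O$ is optimal for some principal, so all of them have the same ratio $q/r=x(\lambda)$.

Write $D$ as a function $\tilde D(x,\nu)$ of $x=\eta_1/\eta_2$ and $\nu$. It is analytic on a connected domain and strictly increasing in $x$. We have $\tilde D(x(\lambda),\nu)=v/\lambda$, so $x(\lambda)$ fills an interval as $\lambda$ ranges over $(\lambda_0,\infty)$. Hence $\tilde D$ is independent of $\nu$ on an open set, and therefore everywhere.

By symmetry, $\partial_i\hat c-\partial_j\hat c=h(\eta_i/\eta_j)$ for a single increasing function $h$. Since $N\ge3$, we get $h(xy)=h(x)+h(y)$, so $h=k\ln$ with $k>0$. Thus $\hat c=k\sum_i\eta_i\ln\eta_i$ plus a constant on $\mathcal M$. Convexity and lower semicontinuity extend this to the boundary. ∎

### A.6 Proof of Proposition 1

Take a loopless directed graph with $n$ vertices and $m\ge1$ arcs. Let $\varphi$ be the least number of arcs that point backward in a linear order of the vertices. Computing $\varphi$ is NP-hard (Karp, 1972).

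Put $M=8m$, $L=1/M$, $R=2(n+2)M$ and $\zeta=L/(8n)$. The actions are the vertices. There are $m+n$ states:

- For each arc $(i,j)$, a state in which $i$ pays $0$, $j$ pays $-L$, and every other action pays $-R$.
- For each vertex $k$, a state in which $k$ pays $\zeta$ and every other action pays $0$.

Give weight $1$ to each arc state. Positive weights on the vertex states can then be chosen to make $w\cdot E_a$ equal across actions. By Fact 2, the principal can induce every $\beta$. Let $T(\beta)$ be minus the sum of her expected payoffs over the states, so that $\inf T=-(m+n)W^*$.

For $\beta\gg0$, the loss in state $(i,j)$ is at least

$$L\frac{e^{-L}\beta_j}{\beta_i+e^{-L}\beta_j}\ge Le^{-L}\frac{\beta_j}{\beta_i+\beta_j}.$$

Order the vertices by independent exponential clocks with rates $\beta$. The last fraction is the probability that the arc $(i,j)$ points backward, so these fractions sum to at least $\varphi$. Hence $T/L\ge e^{-L}\varphi-1/8\ge\varphi-1/4$. By continuity, this holds for all $\beta$.

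Conversely, take an optimal order and set $\beta_i\propto M^{-\operatorname{rank}(i)}$, so that $\beta_i\ge M^{-n}$. In state $(i,j)$, action $j$ has probability at most $1/M$ if the arc points forward. The actions other than $i$ and $j$ have total probability at most $e^{-R}M^n$. Using $R\le e^{R/2}$,

$$T/L\le\varphi+\tfrac18+\tfrac18M^{n+2}Re^{-R}\le\varphi+\tfrac14.$$

So knowing $W^*$ to within $1/(40m(m+n))$ determines $\varphi$. ∎

### A.7 Proof of Proposition 2

*Openness.* The agent's value and his no-information payoff are continuous on $\mathcal M$. So the principals whose aligned agent strictly prefers to learn form an open set. By lower semicontinuity of $\hat c$, limits of optimal strategies are optimal, so the aligned payoff $W(p)$ is upper semicontinuous in $p$. The value $W^*$ is Lipschitz in $p$. Hence $\{p:W(p)<W^*\}$ is open.

*Density.* Fix $p$ whose aligned agent strictly prefers to learn, and let $F$ be the convex hull of his touching posteriors. Then $\dim F\ge1$. Also $F\subset\mathcal M$, because each touching posterior is used by some agent. It suffices to show that almost every $p'\in F$ strictly prefers a misaligned agent.

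The aligned payoff at $p'$ is the maximum of $\sum_a\beta_a\eta^a\cdot u_a$ subject to $\sum_a\beta_a\eta^a=p'$ and $\beta\ge0$. This linear program has a solution whose support $T$ indexes affinely independent posteriors. For almost every $p'\in F$, we have $|T|=\dim F+1\ge2$. Fix one of the finitely many such $T$.

The expected payoff in state $i$ is

$$y_i(\beta)=\frac{\sum_{a\in T}\beta_a\eta_i^au_{ai}}{\sum_{a\in T}\beta_a\eta_i^a},$$

which is homogeneous of degree zero in $\beta$. If the aligned agent is optimal, reweighting cannot raise $p'\cdot y$. So its partial derivatives $\eta^b\cdot(u_b-y(\beta))$ vanish for all $b\in T$.

These are rational functions of $\beta$. If they all vanished identically, putting all weight on $a$ would give $\eta^b\cdot u_b=\eta^b\cdot u_a$. Then $(a,\eta^b)$ would be a touching pair and $\eta^b=\eta^a$, a contradiction. So they vanish together only on a null set. ∎

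### A.8 Proof of Proposition 3

Put $\theta=\lambda/2$. For a distribution $\beta$ over actions, let

$$Z_\beta(\omega)=\int e^{-|a-\omega|^2/2\theta}\beta(da),\qquad\pi_\beta(da|\omega)=\frac{e^{-|a-\omega|^2/2\theta}\beta(da)}{Z_\beta(\omega)}.$$

We use the continuous form of Fact 2 (Csiszár, 1974). Every optimal rule equals some $\pi_\beta$ almost everywhere. Moreover, $\pi_\beta$ is optimal for $\mu$ if

$$\int\frac{e^{-|a-\omega|^2/2\theta}}{Z_\beta(\omega)}\mu(d\omega)\le1\qquad\text{for all }a. \tag{8}$$

Let $\bar a(\omega)$ be the mean action under $\pi_\beta$, and let $h=\bar a-\omega$. Differentiation gives $h=\theta\nabla\ln Z_\beta$ and $\operatorname{Var}(a_k|\omega)=\theta\,\partial_k\bar a_k$. The principal's loss is therefore

$$\mathcal L=\sum_k\big(\mathbb E_ph_k^2+\theta t_k\big),\qquad t_k=\mathbb E_p\,\partial_k\bar a_k\ge0.$$

We may assume that $\mathcal L$ is finite. In both parts $p$ is smooth with finite Fisher information, so $h_kp$ and $\partial_k(h_kp)$ are integrable. Integration by parts gives

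$$t_k-1=-\mathbb E_p[h_k\,\partial_k\ln p]. \tag{9}$$

*Part 1.* Translate and rotate so that $m=0$ and $\Sigma=\operatorname{diag}(\sigma_k^2)$. By (9) and Cauchy–Schwarz, $\mathbb E_ph_k^2\ge\sigma_k^2(1-t_k)^2$. Hence

$$\mathcal L\ge\sum_k\min_{t\ge0}\{\sigma_k^2(1-t)^2+\theta t\},$$

with minimizers $t_k^*=(1-\theta/(2\sigma_k^2))_+$.

For $\mu=\mathcal N(0,2\Sigma)$, take $\beta=\bigotimes_k\mathcal N(0,(2\sigma_k^2-\theta)_+)$. The integral in (8) factors across coordinates. The $k$-th factor is $1$ if $2\sigma_k^2\ge\theta$, and $\exp(a_k^2(2\sigma_k^2-\theta)/2\theta^2)\le1$ otherwise. So $\pi_\beta$ is optimal for this agent. It has $\bar a_k=t_k^*\omega_k$, which attains the bound.

*Part 2.* By (9), every agent's rule gives

$$\mathcal L=n\theta-\frac{\theta^2}4J+\mathbb E_p\Big|h-\frac\theta2\nabla\ln p\Big|^2.$$

For $\mu=\beta*\mathcal N(0,\theta I)$, the function $Z_\beta$ is proportional to the density of $\mu$, so (8) holds with equality. Since $Z_\beta\propto\sqrt p$, the last term vanishes. ∎

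### A.9 A Twice Differentiable Non-Shannon Cost

Let $N=3$, and let $\psi\ne0$ be smooth with compact support in $(1/2,1)$. On $[0,1/3]$, let $H$ satisfy $H'(x)=\psi(s)-s\psi'(s)$ at $s=(1-2x)/(1-x)$. For decreasing $\eta$, define

$$P(\eta)=(\eta_1+\eta_2)\,\psi\Big(\frac{\eta_1}{\eta_1+\eta_2}\Big)+H(\eta_3).$$

This function is constant near the uniform belief. Its normal derivative vanishes on $\{\eta_1=\eta_2\}$ and on $\{\eta_2=\eta_3\}$. Its symmetric extension is therefore $C^2$ with bounded Hessian, so $\hat c=\sum_i\eta_i\ln\eta_i+tP$ is strictly convex for small $t>0$.

At decreasing $\eta$, with $s=\eta_1/(\eta_1+\eta_2)$, we have $D=\ln\frac s{1-s}+t\psi'(s)$. This is not a multiple of $\ln(\eta_1/\eta_2)$, so the cost is not Shannon's. For small $t$ it is an unbounded, strictly increasing function of $\eta_1/\eta_2$ alone. Hence no agent learns perfectly, and for each $\lambda$ all learners share one error ratio. By Corollary 1, rule (1) is optimal in the guessing problem for every $p$ and $\lambda$. ∎

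## References

Armenter, R., Müller-Itten, M., and Stangebye, Z. (2024). Geometric methods for finite rational inattention. *Quantitative Economics*, 15(1).

Caplin, A., Dean, M., and Leahy, J. (2019). Rational inattention, optimal consideration sets, and stochastic choice. *Review of Economic Studies*, 86(3).

Caplin, A., Dean, M., and Leahy, J. (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. *Journal of Political Economy*, 130(6).

Che, Y.-K. and Kartik, N. (2009). Opinions as incentives. *Journal of Political Economy*, 117(5).

Csiszár, I. (1974). On an extremum problem of information theory. *Studia Scientiarum Mathematicarum Hungarica*, 9.

Demski, J. and Sappington, D. (1987). Delegated expertise. *Journal of Accounting Research*, 25(1).

Donsker, M. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Communications on Pure and Applied Mathematics*, 28.

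Dur, R. and Swank, O. (2005). Producing and manipulating information. *Economic Journal*, 115.

Edmonds, J. (1971). Matroids and the greedy algorithm. *Mathematical Programming*, 1.

Erokhin, V. (1958). ε-entropy of a discrete random variable. *Theory of Probability and Its Applications*, 3(1).

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research*, 5(2).

Gelfand, I., Goresky, M., MacPherson, R., and Serganova, V. (1987). Combinatorial geometries, convex polyhedra, and Schubert cells. *Advances in Mathematics*, 63(3).

Ho, S.-W. and Verdú, S. (2010). On the interplay between conditional entropy and error probability. *IEEE Transactions on Information Theory*, 56(12).

Ilinov, P., Matveenko, A., Senkov, M., and Starkov, E. (2022). Optimally biased expertise. arXiv:2209.13689. References are to the revised version.

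Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review*, 101(6).

Karp, R. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*. Plenum.

Marshall, A. and Olkin, I. (1979). *Inequalities: Theory of Majorization and Its Applications*. Academic Press.

Matějka, F. and McKay, A. (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. *American Economic Review*, 105(1).

Sakai, Y. (2020). Generalizations of Fano's inequality for conditional information measures via majorization theory. *Entropy*, 22(3). arXiv:1801.02876.

Schoot Uiterkamp, M. (2025). A characterization of simultaneous optimization, majorization, and (bi-)submodular polyhedra. *Mathematics of Operations Research*, 50(1).

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Annals of Statistics*, 9(6).
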